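# The cohomological Hasse principle for locally constant sheaves

Claude

*Autonomous unpublished manuscript*

Étale duality for arithmetic schemes holds for arbitrary constructible sheaves [JSS]. Kato's Hasse principle, which describes the extreme row of the associated niveau spectral sequence, has been established only for constant coefficients and sheaves coming from the ground field. In this note we determine that row for **every locally constant sheaf of order prime to the characteristic** on a smooth proper variety over a finite field.

Some care is needed in the formulation, because the Hasse principle for non-constant modules already fails for curves. We show that this one-dimensional obstruction, which depends only on the monodromy group, is the only obstruction in any dimension. We deduce a Hasse norm theorem for non-abelian coverings, and a Lefschetz theorem which is one dimension stronger than its geometric counterpart.

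### 0.1. Kato complexes with coefficients

Let $k$ be a finite field of characteristic $p$, and let $X$ be a separated $k$-scheme of finite type. Let $M$ be a locally constant constructible sheaf on $X_{\text{ét}}$ of order prime to $p$. The residue maps of Galois cohomology define a complex $C(X,M)$ with terms
$$
C_a(X,M)=\bigoplus_{x\in X_a}H^{a+1}(\kappa(x),M(a)),
$$
where $X_a$ is the set of points of dimension $a$. We write $KH_a(X,M)$ for its homology. For $M=\mathbb Z/n$ this is the complex of Kato [K].

For a finite group $G$ and a finite $G$-module $M$, put
$$
S(G,M)=\operatorname{Coker}\Big(\bigoplus_{H\subset G\ \mathrm{cyclic}}H_1(H,M)\longrightarrow H_1(G,M)\Big).
$$
Its Pontryagin dual is the group of classes in $H^1(G,M^\vee)$ which vanish on all cyclic subgroups. This is the group responsible for the Grunwald–Wang phenomenon.

### 0.2. The main theorem

**Theorem 0.2.1.** *Let $X$ be smooth, proper and connected over $k$. Let $X'\to X$ be a connected finite étale Galois covering with group $G$, and let $M$ be a finite $G$-module of order prime to $p$, regarded as a sheaf on $X$. Then*
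$$
KH_a(X,M)\cong
\begin{cases}
M_G & (a=0),\\
S(G,M) & (a=1),\\
0 & (a\ge 2).
\end{cases}
$$

Every locally constant constructible sheaf of order prime to $p$ arises in this way. The order of $G$ may be divisible by $p$. For curves the theorem is a case of Poitou–Tate duality. In higher dimensions the obstruction no longer affects the function field, as one sees by taking $a=\dim X$ and twisting $M$.

**Corollary 0.2.2.** *Let $X$ and $M$ be as above, let $K$ be the function field of $X$, and assume $d=\dim X\ge2$. Then the map*
$$
H^{d+1}(K,M)\longrightarrow\prod_{x\in X_{d-1}}H^{d+1}(K_x,M)
$$
*is injective, where $K_x$ is the completion of $K$ at $x$.*

### 0.3. Norms and restriction to subvarieties

For $X'\to X$ as in Theorem 0.2.1, consider the Gersten complex of Milnor $K$-groups modulo norms:
$$
N_a(X'/X)=\bigoplus_{x\in X_a}\operatorname{Coker}\Big(\bigoplus_{x'\mid x}K^M_a(\kappa(x'))\longrightarrow K^M_a(\kappa(x))\Big).
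$$

**Theorem 0.3.1.** *Up to $p$-primary torsion, the homology of $N_\bullet(X'/X)$ is $G^{\rm ab}$ in degree $0$, the Schur multiplier $H_2(G,\mathbb Z)$ in degree $1$, and zero in all other degrees.*

For a curve, these two groups express Artin reciprocity and Tate's obstruction to the Hasse norm principle [T]. Suppose $d\ge2$ and $p\nmid |G|$. The theorem then says that an element of $K_d^M(K)$ is a norm from the function field of $X'$ as soon as all its residues are norms. No condition on the structure of $G$ is required.

**Theorem 0.3.2.** *Let $X$ and $M$ be as in Theorem 0.2.1, and let $a\ge2$. There is a closed subscheme $Z\subset X$ of dimension at most $a-1$ such that $H^a(X,M)\to H^a(Z,M)$ is injective.*

The usual Lefschetz theorem gives such a subscheme of dimension $a$. We also obtain a finiteness statement for open and singular varieties (Corollary 4.3.1).

### 0.4. Earlier work and scope

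The case $M=\mathbb Z/n$ of Theorem 0.2.1 is the theorem of Kerz and Saito [KS], which builds on work of Jannsen [J] and Jannsen–Saito [JS]. We use it as an input. We also take from these papers the plan of altering $X$ and adding an ample component to a normal crossing divisor. Detecting non-abelian information on curves is the theme of Wiesend's approach to class field theory [W], [KSch].

In [KS], finite coefficients are reduced to $\mathbb Q_\ell/\mathbb Z_\ell$, where weight arguments apply. For a general $M$ this reduction is unavailable, since $C(X,M)$ is only right exact in $M$. Our new step is to choose the ample divisor through closed points with prescribed Frobenius elements. This splits the Kato complexes of the one-dimensional strata equivariantly. We then propagate the resulting right exactness through all strata.

The result falls short of a Hasse principle for all constructible sheaves on all arithmetic schemes. We do not treat $p$-torsion, sheaves ramified on a proper model, or mixed characteristic.

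### 0.5. Notations and results used

We may decompose $M$ into primary parts. Accordingly, fix a prime $\ell\ne p$ and put $\Lambda=\mathbb Z/\ell^m$.

Fix a $G$-torsor $X'\to X$, not necessarily connected, and put $R=\Lambda[G]$. A *module* is a finite left $R$-module, identified with the associated sheaf. For an $X$-scheme $Z$ we put $Z'=Z\times_XX'$.

The complexes $C(Z,M)$ are covariant for proper maps. For a closed subscheme $T\subset Z$ there is a localization sequence
$$
0\to C(T,M)\to C(Z,M)\to C(Z\smallsetminus T,M)\to0 .
$$
For a closed point $x$, we identify $H^1(\kappa(x),\Lambda)$ with $\Lambda$ by evaluation at Frobenius.

We use the following results.

**(A)** ([KS].) If $Z$ is smooth, proper and connected over $k$, then $KH_a(Z,\Lambda)=0$ for $a>0$. Moreover, summation over the closed points gives $KH_0(Z,\Lambda)\cong\Lambda$; this last assertion is a consequence of étale duality.

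**(B)** (Gabber, [ILO], Exposé X, Theorem 2.1.) Let $Z$ be integral and proper over $k$, and let $W\subsetneq Z$ be closed. There is a projective alteration $\pi:Z_1\to Z$ of degree prime to $\ell$ such that $Z_1$ is smooth, projective and connected, and $\pi^{-1}(W)$ is the support of a simple normal crossing divisor.

**(C)** ([P], Theorem 1.3.) Let finitely many smooth locally closed subschemes of $\mathbb P^N_k$ be given, together with a finite set of closed points. Hypersurfaces having prescribed admissible first-order behaviour at these points, and transversal to the given subschemes elsewhere, have positive density. Here admissible means that the prescribed conditions can be met at each of the points.

**(D)** ([R], §§1–4, 8, 11.) The functor $F\mapsto\bigoplus_iH^i(F,M(i-1))$, on fields over $X$, is a cycle module. Its cycle complexes admit proper push-forward, flat pull-back and specialization to the normal cone. Pull-back to a vector bundle induces an isomorphism on homology.

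## 1. The dependence on the coefficients

### 1.1. Reduction to the group ring

Let $F$ be an additive functor from modules to abelian groups. Then $F(R)$ is a right $R$-module, and there is a map
$$
\mu_F:F(R)\otimes_RM\longrightarrow F(M), \tag{1.1.1}
$$
natural in $F$ and $M$. If $F$ is right exact, then $\mu_F$ is bijective, as one checks on a finite free presentation of $M$.

For $z\in Z_a$ we have $\operatorname{cd}_\ell\kappa(z)\le a+1$. Hence $C_a(Z,-)$ is right exact. By Shapiro's lemma and the compatibility of residues with corestriction, we obtain
$$
C(Z,R)=C(Z',\Lambda),\qquad C(Z,M)=C(Z',\Lambda)\otimes_RM. \tag{1.1.2}
$$
Here $G$ acts on $C(Z',\Lambda)$ through its action on $Z'$. In particular, $C_0(Z',\Lambda)$ is the permutation module on the closed points of $Z'$. The stabilizer $G_{z'}$ of a closed point $z'$ is the cyclic group generated by its Frobenius element.

The homology of $C(Z,M)$ need not be right exact in $M$. We keep track of this as follows.

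**Definition 1.1.1.** An $X$-scheme $Z$ is *of type $e$* if $KH_a(Z,M)=0$ for all $a\ne e$ and all modules $M$, and the functor $KH_e(Z,-)$ is right exact.

A finite $k$-scheme is of type $0$. If all the groups $KH_a(Z,M)$ vanish, then $Z$ is of every type.

### 1.2. Degrees zero and one

**Proposition 1.2.1.** *Let $Z$ be an $X$-scheme which is smooth, proper and connected over $k$. Let $G_Z\subset G$ be the stabilizer of a connected component of $Z'$.*

1. *We have $KH_0(Z,M)\cong M_{G_Z}$ and $KH_1(Z,M)\cong S(G_Z,M)$.*
2. *Let $T\subset Z$ be a smooth connected closed subscheme such that $\pi_0(T')\to\pi_0(Z')$ is bijective. Then $KH_a(T,M)\to KH_a(Z,M)$ is bijective for $a=0,1$.*

*Proof.* Replacing $Z'$ by the chosen component, we may assume that $G=G_Z$. Write $C=C(Z',\Lambda)$, and let $B$ be the kernel of the summation map $C_0\to\Lambda$. By (A), the sequences of $R$-modules
$$
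C_2\to C_1\to B\to0,\qquad 0\to B\to C_0\to\Lambda\to0
$$
are exact. Tensoring with $M$ gives $KH_0(Z,M)=M_G$ and
$$
\begin{aligned}
KH_1(Z,M)&=\operatorname{Ker}(B\otimes_RM\to C_0\otimes_RM)\\
&=\operatorname{Coker}\big(\operatorname{Tor}^R_1(C_0,M)\to\operatorname{Tor}_1^R(\Lambda,M)\big).
\end{aligned}
$$
By Shapiro's lemma, the last map is
$$
\bigoplus_{z\in Z_0}H_1(G_{z'},M)\longrightarrow H_1(G,M),
$$
where $z'$ is a point above $z$.

If $\dim Z>0$, then every cyclic subgroup of $G$ is conjugate to some $G_{z'}$, by Chebotarev's theorem. If $\dim Z=0$, then $G=G_{z'}$ is cyclic and the cokernel vanishes. In both cases we obtain (1).

In the situation of (2), the scheme $T'$ is connected. The map $C(T',\Lambda)\to C(Z',\Lambda)$ is compatible with the summation maps. It therefore induces the identity on $M_G$ and on $H_1(G,M)$, and (2) follows from (1). ∎

### 1.3. Curves with enough punctures

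Let $Z$ be an $X$-scheme which is a smooth, projective and connected curve over $k$. Call a finite set $T\subset Z_0$ *full* if it has the following property. For every closed point $z'\in Z'$ there is a point $t'\in T'$, on the same connected component of $Z'$, with $G_{z'}\subset G_{t'}$.

A finite set containing a full set is full. The group $G$ has finitely many cyclic subgroups, so Chebotarev's theorem provides full sets avoiding any given finite subset of $Z$.

**Lemma 1.3.1.** *If $T$ is full, then $Z\smallsetminus T$ is of type $1$.*

*Proof.* By (A), the residue map identifies $C_1(Z',\Lambda)$ equivariantly with the module of $\Lambda$-linear combinations of closed points whose coefficients sum to zero on each component of $Z'$. The differential
$$
\partial:C_1(Z',\Lambda)\longrightarrow C_0(Z'\smallsetminus T',\Lambda)
$$
discards the points of $T'$.

Choose a representative $z'$ of each $G$-orbit of closed points of $Z'\smallsetminus T'$, and choose $t'$ as in the definition of fullness. The element $[z']-[t']$ is fixed by $G_{z'}$. Hence the assignment
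$$
[z']\longmapsto[z']-[t']
$$
extends to an $R$-linear section of $\partial$.

By (1.1.2), the homology of $C(Z\smallsetminus T,M)$ is therefore $(\operatorname{Ker}\partial)\otimes_RM$, placed in degree $1$. ∎

## 2. Pull-back along alterations

### 2.1. The degree formula

The construction below is that of Rost [R], §12. We give the argument because our cycle module is defined over $X$ and need not come from $k$.

**Proposition 2.1.1.** *Let $\pi:X_1\to X$ be an alteration of degree $\delta$ between smooth connected $k$-schemes of dimension $d$. There are homomorphisms*
$$
\pi^*:KH_a(X,M)\longrightarrow KH_a(X_1,M)
$$
*with the following properties.*

1. *They commute with restriction to open subschemes of $X$.*
2. *For $a=d$, the map $\pi^*$ is induced by restriction in Galois cohomology.*
3. *We have $\pi_*\pi^*=\delta$.*

*Proof.* Let $A_*(-)$ denote the homology of the cycle complexes in (D). The group $KH_a$ is the summand of $A_a$ in cohomological degree $a+1$.

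Regard $X\times X$ and $X_1\times X$ as $X$-schemes through the second projections, denoted by $q$ and $q_1$. The graph of $\pi$ is the inverse image of the diagonal under $\pi\times\mathrm{id}$, and its structural map to $X$ is $\pi$. The normal bundles of the diagonal and the graph are
$$
\rho:T_X\to X,\qquad \rho_1:X_1\times_XT_X\to X_1 .
$$
Let $\sigma$ and $\sigma_1$ be the corresponding specialization maps. Each is the composite of pull-back to the product with $\mathbb G_m$, multiplication by the coordinate, and the boundary map in the deformation space.

By homotopy invariance ([R], 8.6) we may define
$$
\pi^*=(\rho_1^*)^{-1}\sigma_1q_1^* .
$$
This map preserves both dimension and cohomological degree, so it restricts to the groups $KH_a$. Property (1) holds for each of its constituents.

Over a dense open subscheme of $X$ the map $\pi$ is flat. There $\sigma_1q_1^*$ is flat pull-back along $\pi\rho_1$, by [R], 11.4. This proves (2). The same result gives $\sigma q^*=\rho^*$.

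For (3), note that the deformation space of the graph is a closed subscheme of the base change of the deformation space of the diagonal. The map between the two deformation spaces is therefore proper. On the normal bundles it induces the projection
$$
\tilde\pi:X_1\times_XT_X\to T_X .
$$
Proper push-forward commutes with the three maps defining specialization ([R], §4). Hence
$$
\tilde\pi_*\sigma_1=\sigma(\pi\times\mathrm{id})_* .
$$
We also have $(\pi\times\mathrm{id})_*q_1^*=\delta q^*$, because corestriction composed with restriction is multiplication by the degree. Using flat base change, we conclude that
$$
\rho^*\pi_*\pi^*
=\tilde\pi_*\rho_1^*\pi^*
=\tilde\pi_*\sigma_1q_1^*
=\delta\,\sigma q^*
=\delta\rho^*.
$$
Since $\rho^*$ is bijective, (3) follows. ∎

## 3. Proof of the main theorem

By Proposition 1.2.1, it remains to prove the following assertion for every $d$.

> $\mathbf H(d)$: If $X$ is smooth and proper over $k$ of dimension at most $d$, then $KH_a(X,M)=0$ for all $a\ge2$ and all locally constant constructible sheaves $M$ of $\Lambda$-modules.

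For $d\le1$ there is nothing to prove. From now on let $d\ge2$, and assume $\mathbf H(d-1)$. The proof of $\mathbf H(d)$ will be completed in §3.3.

### 3.1. Choice of a hypersurface

Let $X$ be smooth, projective and connected of dimension $d$, with a $G$-torsor $X'$. Let $D=\bigcup D_i$ be a simple normal crossing divisor on $X$. A *stratum* is a connected component of an intersection of one or more of the $D_i$.

**Lemma 3.1.1.** *There is a smooth ample divisor $Y\subset X$ such that:*

1. *$Y$ is transversal to every stratum, and in particular avoids the strata of dimension $0$;*
2. *$Y\cap Z$ is full for every stratum $Z$ of dimension $1$.*

*Proof.* On each one-dimensional stratum $Z$, choose a full set $T_Z$ avoiding the zero-dimensional strata. The sets $T_Z$ are pairwise disjoint.

Embed $X$ into a projective space. We require that the equation of a hypersurface be non-zero at the zero-dimensional strata, and that its restriction to $Z$ have a simple zero at each point of $T_Z$. At a point of $T_Z$ this implies transversality to $X$ and to all strata through the point, since they all contain $Z$.

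By (C), some hypersurface satisfies these conditions and is transversal to $X$ and to the strata everywhere else. ∎

Fix such a $Y$. For a closed subscheme $Z\subset X$, put $Z^\circ=Z\smallsetminus Y$.

Suppose that $Z$ is $X$ or a stratum, and that $\dim Z\ge2$. An ample divisor on a connected smooth projective scheme of dimension at least $2$ is non-empty and connected. We apply this to $Z$ and to the components of $Z'$. It follows that $Z\cap Y$ is connected, and that
$$
\pi_0\big((Z\cap Y)'\big)\xrightarrow{\ \sim\ }\pi_0(Z'). \tag{3.1.1}
$$
Taking $Z=X$ and applying (A) to $Y'$ and $X'$, we obtain
$$
KH_a(X^\circ,R)=KH_a(X'\smallsetminus Y',\Lambda)=0
\qquad\text{for all }a. \tag{3.1.2}
$$

### 3.2. Normal crossing divisors

**Lemma 3.2.1.** *If $Z$ is a stratum of dimension $e$, then $Z^\circ$ is of type $e$.*

*Proof.* The case $e=0$ is clear, and the case $e=1$ is Lemma 1.3.1. Let $e\ge2$, and consider the maps
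$$
KH_a(Z\cap Y,M)\longrightarrow KH_a(Z,M).
$$
For $a\le1$ they are bijective, by (3.1.1) and Proposition 1.2.1(2). For $a\ge2$ both groups vanish, by $\mathbf H(d-1)$. The localization sequence now shows that $KH_a(Z^\circ,M)=0$ for all $a$. ∎

**Proposition 3.2.2.** *The scheme $D^\circ$ is of type $d-1$.*

*Proof.* We prove a more general claim. Let $V$ be $X$ or a stratum, of dimension $e$, and let $\Delta\subset V$ be a union of strata of dimension $e-1$. Then $\Delta^\circ$ is of type $e-1$.

We argue by induction on $e$ and, for fixed $e$, on the number of irreducible components of $\Delta$. If $\Delta$ is empty there is nothing to prove; this includes the case $e=0$.

Otherwise write $\Delta=Z\cup\Delta_1$, where $Z$ is one irreducible component and $\Delta_1$ is the union of the others. The intersection $E=Z\cap\Delta_1$ is a union of strata of dimension $e-2$ contained in $Z$. By Lemma 3.2.1 and induction, $Z^\circ$ and $\Delta_1^\circ$ are of type $e-1$, while $E^\circ$ is of type $e-2$.

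For every module $M$ there is an exact sequence of complexes
$$
0\to C(E^\circ,M)\to C(Z^\circ,M)\oplus C(\Delta_1^\circ,M)\to C(\Delta^\circ,M)\to0 .
$$
Its homology sequence shows that $KH_a(\Delta^\circ,M)=0$ for $a\ne e-1$. It also gives a short exact sequence, natural in $M$,
$$
0\to KH_{e-1}(Z^\circ,M)\oplus KH_{e-1}(\Delta_1^\circ,M)
\to KH_{e-1}(\Delta^\circ,M)
\to KH_{e-2}(E^\circ,M)\to0 .
$$
The two outer functors are right exact. Evaluate the three functors on an exact sequence $M_2\to M_1\to M_0\to0$. We get a short exact sequence of three-term complexes, and the outer complexes are exact in degrees $0$ and $1$. The same then holds for the middle complex. Thus $KH_{e-1}(\Delta^\circ,-)$ is right exact. ∎

By (1.1.1), Proposition 3.2.2 gives an isomorphism
$$
KH_{d-1}(D^\circ,R)\otimes_RM\xrightarrow{\ \sim\ }KH_{d-1}(D^\circ,M). \tag{3.2.1}
$$
We shall use its surjectivity in degree $d-1$ and its injectivity in degree $d$.

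### 3.3. The induction step

Let $X$ be smooth, proper and connected of dimension $d$. Let $\alpha\in KH_a(X,M)$, where $2\le a\le d$. Choose a closed subset $W\subsetneq X$ as follows.

- If $a<d$, let $W$ support a cycle representing $\alpha$.
- If $a=d$, choose $W$ so that $\alpha$, regarded in the cohomology of the function field, extends to $H^{d+1}(X\smallsetminus W,M(d))$.

Apply (B) to $(X,W)$. The degree of the resulting alteration $\pi$ is a unit in $\Lambda$. By Proposition 2.1.1(3), it is enough to prove that $\pi^*\alpha=0$.

In view of Proposition 2.1.1(1) and (2), we may therefore assume that $X$ is projective and carries a simple normal crossing divisor $D$ with the following property. If $a<d$, then $\alpha$ comes from $KH_a(D,M)$. If $a=d$, then $\alpha$ extends to $H^{d+1}(X\smallsetminus D,M(d))$.

Choose a torsor trivializing $M$, and choose $Y$ as in Lemma 3.1.1.

*The case $a<d$.* We claim that the map
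$$
KH_a(D^\circ,M)\longrightarrow KH_a(X^\circ,M)
$$
is zero. For $a<d-1$ its source vanishes, by Proposition 3.2.2. For $a=d-1$, its composite with the isomorphism (3.2.1) factors through $KH_{d-1}(X^\circ,R)\otimes_RM$. This group is zero by (3.1.2), which proves the claim.

Consequently $\alpha$ restricts to zero on $X^\circ$, so it comes from $KH_a(Y,M)$. That group vanishes by $\mathbf H(d-1)$.

*The case $a=d$.* Put $U=X\smallsetminus(D\cup Y)$. This scheme is affine, being the complement of a Cartier divisor in the affine scheme $X^\circ$. By Artin's vanishing theorem and $\operatorname{cd}_\ell k=1$, we have $\operatorname{cd}_\ell U\le d+1$. The functor $M\mapsto H^{d+1}(U,M(d))$ is therefore right exact, and
$$
H^{d+1}(U,R(d))\otimes_RM\xrightarrow{\ \sim\ }H^{d+1}(U,M(d)).
$$
Restriction to the generic point is a natural transformation from this functor to $KH_d(U,-)$. Hence $\alpha|_U$ is the image of an element
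$$
\tilde\alpha\in KH_d(U,R)\otimes_RM .
$$

The localization sequence for $D^\circ\subset X^\circ$ gives a commutative diagram
$$
\begin{array}{ccc}
KH_d(U,R)\otimes_RM&\xrightarrow{\ \partial\otimes1\ }&KH_{d-1}(D^\circ,R)\otimes_RM\\
\big\downarrow&&\big\downarrow\\
KH_d(U,M)&\xrightarrow{\ \ \partial\ \ }&KH_{d-1}(D^\circ,M).
\end{array}
$$
The upper arrow is bijective by (3.1.2), and the right arrow is bijective by (3.2.1). Since $\alpha|_U$ comes from $KH_d(X^\circ,M)$, its boundary is zero. Thus $\tilde\alpha=0$, and so $\alpha|_U=0$.

Finally, $KH_d(X,M)$ and $KH_d(U,M)$ are both subgroups of the cohomology of the function field. We conclude that $\alpha=0$.

This proves $\mathbf H(d)$, and with it Theorem 0.2.1. ∎

Corollary 0.2.2 follows by applying the theorem to $M(-d)$, since a class which vanishes over $K_x$ has zero residue at $x$.

## 4. Applications

### 4.1. The Hasse norm theorem

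*Proof of Theorem 0.3.1.* Let $e$ be the largest power of $\ell$ dividing $|G|$. Choose $n=\ell^m$ divisible by $e^2$, and put $\Lambda=\mathbb Z/n$. The complex $N_\bullet(X'/X)$ is killed by $|G|$, so its $\ell$-primary part is
$$
N=N_\bullet(X'/X)\otimes\Lambda .
$$
By the norm residue theorem [V],
$$
N_a=\bigoplus_{x\in X_a}\operatorname{Coker}\big(H^a(\kappa(x),R(a))\to H^a(\kappa(x),\Lambda(a))\big).
$$

Let $I$ be the augmentation ideal of $R$. The cohomology sequence of $0\to I\to R\to\Lambda\to0$ gives an exact sequence of complexes
$$
0\to N\to C(X,I)\to C(X',\Lambda)\to C(X,\Lambda)\to0 .
$$
Here the first map is the connecting homomorphism, multiplied by a sign depending only on the degree.

The last map is a quasi-isomorphism by (A), so its kernel is acyclic. Therefore $H_a(N)\cong KH_a(X,I)$. By Theorem 0.2.1, these groups vanish for $a\ge2$, and
$$
H_0(N)\cong I_G\cong G^{\rm ab}\otimes\Lambda,\qquad H_1(N)\cong S(G,I).
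$$

It remains to compute $S(G,I)$. For every subgroup $H\subset G$, the module $R$ is free over $\Lambda[H]$. Hence $H_1(H,I)=H_2(H,\Lambda)$, and the dual of $S(G,I)$ is
$$
P=\operatorname{Ker}\Big(H^2(G,\mathbb Z/n)\to\prod_{H\ \rm cyclic}H^2(H,\mathbb Z/n)\Big).
$$
We show that the natural map $P\to H^2(G,\mathbb Q_\ell/\mathbb Z_\ell)$ is bijective.

Since $e$ divides $n$, the kernel of $H^2(G,\mathbb Z/n)\to H^2(G,\mathbb Q_\ell/\mathbb Z_\ell)$ is $\operatorname{Hom}(G,\mathbb Q_\ell/\mathbb Z_\ell)$. The same holds for every subgroup of $G$. A character vanishing on all cyclic subgroups is zero, so the map on $P$ is injective.

Every class in $H^2(G,\mathbb Q_\ell/\mathbb Z_\ell)$ is killed by $e$, so it comes from $H^2(G,\mathbb Z/e)$. For a cyclic subgroup $H$, the map
$$
H^2(H,\mathbb Z/e)\longrightarrow H^2(H,\mathbb Z/n)
$$
is multiplication by $n/e$ on $\operatorname{Hom}(H,\mathbb Q_\ell/\mathbb Z_\ell)$, and hence is zero. The image of $H^2(G,\mathbb Z/e)$ therefore lies in $P$, which proves surjectivity.

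Dualizing gives $S(G,I)\cong H_2(G,\mathbb Z)\otimes\mathbb Z_\ell$. ∎

### 4.2. The Lefschetz theorem

*Proof of Theorem 0.3.2.* For a locally closed subscheme $Z\subset X$ and a module $L$, put
$$
H_a(Z,L)=\operatorname{Hom}\big(H^a_c(Z,L^\vee),\mathbb Q/\mathbb Z\big),
\qquad L^\vee=\operatorname{Hom}(L,\mathbb Q/\mathbb Z).
$$
If $Z$ is smooth of pure dimension $r$, étale duality identifies this group with $H^{2r+1-a}(Z,L(r))$. The niveau spectral sequence thus has the form
$$
E^1_{r,s}=\bigoplus_{x\in X_r}H^{r+1-s}(\kappa(x),L(r))\Longrightarrow H_{r+s}(X,L).
$$
Its terms vanish for $s<0$, and $E^1_{r,0}=C_r(X,L)$.

For $L=R$, this is the spectral sequence of $X'$ with constant coefficients. By the comparison theorem of [JSS], the differentials in the row $s=0$ then agree with Kato's residue maps up to sign. Both sets of differentials are natural in $L$. By (1.1.2), they therefore agree up to the same signs for every $L$.

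It follows that $E^2_{a,0}=KH_a(X,L)$, which is zero for $a\ge2$. Thus every element of $H_a(X,L)$ comes from a closed subscheme of dimension at most $a-1$. Since $H_a(X,L)$ is finite, there is a single such subscheme $Z$ for which
$$
H_a(Z,L)\longrightarrow H_a(X,L)
$$
is surjective. Take $L=M^\vee$ and dualize. ∎

The hypothesis $a\ge2$ cannot be removed. The classes in $H^1(G,M)$ which vanish on all cyclic subgroups give classes in $H^1(X,M)$ which vanish at every closed point.

### 4.3. Open and singular varieties

**Corollary 4.3.1.** *Let $X$ be any proper $k$-scheme, and let $M$ be a locally constant constructible sheaf on $X$ of order prime to $p$. Then $KH_a(U,M)$ is finite for every open subscheme $U\subset X$ and every $a$.*

*Proof.* We may assume that $M$ is a sheaf of $\Lambda$-modules, and we argue by induction on $\dim X$. By localization and the induction hypothesis, it suffices to treat an integral $X$ and one dense open subscheme $U$.

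Choose $\pi:X_1\to X$ as in (B). Choose $U$ smooth, and put $U_1=\pi^{-1}(U)$. The groups $KH_a(X_1,M)$ are finite by Theorem 0.2.1. The groups $KH_a(X_1\smallsetminus U_1,M)$ are finite by induction. Hence $KH_a(U_1,M)$ is finite. By Proposition 2.1.1(3), it contains $KH_a(U,M)$ as a direct summand. ∎
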